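\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pr}{Proposition}[section]
\newcommand{\re}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\begin{center}
{\Large\bf The Critical Width of a Magnetic Channel\\ with Disordered Edges}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Landau Hamiltonian with field $b>0$ between two arbitrary Lipschitz walls, perturbed by a small bounded potential which need not be smooth or decay. We prove a sum rule: the deviation of the conductance from its quantized value, integrated over energy, is bounded by the squared Hilbert--Schmidt norm of the tunnelling between the walls. We deduce that square integrable tunnelling preserves the absolutely continuous spectrum of the two edges, with its multiplicity. For disorder located at the edges this gives the exact size of a conducting channel. If the half-width satisfies $bL(y)^2=\gamma\ln(2+|y|)$, the absolutely continuous spectrum survives every such disorder when $\gamma>1/2$, and an arbitrarily small potential can remove all of it when $\gamma<1/2$. For a straight strip of half-width $L$, the critical length is $\exp((2b+o(1))L^2)$.
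\end{abstract}

\section{Introduction}

This article concerns a 2D Schr\"odinger operator with constant magnetic field in a channel with two edges. The edge picture of the quantum Hall effect \cite{Ha,Bu} says that disorder does not affect the current, because the two directions of motion are carried by opposite edges. We ask how far apart the edges have to be for this to hold.

For one edge, extended states are known to survive disorder which does not decay. This was proved by Mourre estimates in \cite{dBP,FGW}, and by index arguments in \cite{BW}; the article \cite{BY} allows a mobility gap. Curved boundaries are treated in \cite{FGW} and \cite{DZ}, under geometric conditions which make the two ends of the boundary separate linearly or like a power of the distance.

With two edges at a bounded distance, the Mourre estimate is not stable under bounded perturbations. Briet, Raikov and Soccorsi \cite{BRS} proved it on the strip ${\mathcal S}_L=(-L,L)\times\re$ for decaying potentials, and described the spectral shift function at the thresholds. Periodic and decaying potentials are considered in \cite{EJK,BHRS}. For general small potentials one has lower bounds on edge currents \cite{HS}, which do not determine the spectral type, and results on finite cylinders \cite{FM}.

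We show that a single quantity governs the two-edge problem: the squared Hilbert--Schmidt norm $\tau$ of the bulk resolvent between the walls. It bounds the total backscattering (Theorem \ref{t1}), and its finiteness implies absolutely continuous spectrum of full multiplicity (Theorem \ref{t2}). Both statements hold for every individual configuration of rough walls and weak potential. If the disorder sits at the edges, a half-width $L(y)$ slightly larger than
$$
\Big(\frac{\ln|y|}{2b}\Big)^{1/2}
$$
is enough. We prove that both the order and the constant are optimal, in every Landau gap (Theorems \ref{t3} and \ref{t4}). The tunnelling amplitude is about $e^{-bL(y)^2}$, so a trace-class argument would stop at twice the critical value of $L^2$.

Theorem \ref{t2} is an analogue of the Deift--Killip theorem on $L^2$ potentials \cite{DK}. Kiselev, Last and Simon \cite{KLS} asked, for 1D operators, whether that theorem holds over an arbitrary background. Here the background is arbitrary but one-way. We borrow the local form of the sum rule and the semicontinuity argument from \cite{DK,Ki,De}, and the boundary commutator from \cite{FGW}. Our determinant is the two-obstacle determinant used for Casimir forces \cite{KK}. The new step is to compare it with a second determinant, in which one edge is retarded and the other is advanced. The two resolvents then propagate in the same direction, so the second determinant is controlled at real energies. The ratio of the two is the determinant of the transmission matrix. The counterexamples use barriers in the spirit of \cite{SS}; compare the 1D constructions of \cite{Re}.

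Section 2 states the results. Section 3 treats one edge. Section 4 proves the sum rule and its consequences, and Section 5 proves their optimality.

\section{Main Results}

{\bf 2.1.} We first fix the notation. The trace class and the Hilbert--Schmidt class are $S_1$ and $S_2$; for determinants see \cite{S}. Spectral projections are denoted by ${\mathbb P}_\Delta(H)$, and scalar products are linear in the second factor. We write $r=(x,y)$ and
$$
\Pi_x=-i\partial_x,\quad \Pi_y=-i\partial_y-bx,\quad H_b=\Pi_x^2+\Pi_y^2,\quad \Lambda_n=(2n-1)b.
$$
Let $\cH^1$ be the form domain of $H_b$ in $L^2(\re^2)$, and $\cH^{-1}$ its dual. The closure of $C_0^\infty(\Omega)$ in $\cH^1$ is $\cH^1(\Omega)$. Solutions in a domain are always assumed to satisfy the Dirichlet condition, and are extended by zero.

Fix a smooth function $\theta$ with $\theta(y)=0$ for $y\le0$ and $\theta(y)=1$ for $y\ge1$. The {\em flux} at height $y_0$ is
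$$
J_{y_0}(u,v)=\int\theta'(y-y_0)\big(\bar u\,\Pi_yv+\overline{\Pi_yu}\,v\big)\,dr .
$$
For two solutions at the same real energy it does not depend on $y_0$, and we write $J(u,v)$.

\medskip
{\bf 2.2.} Next we introduce the operators. Fix $n\ge1$, a compact interval $I\subset(\Lambda_n,\Lambda_{n+1})$, and $M>0$. A {\em channel} is a domain
$$
\Omega=\Omega_+\cap\Omega_-,\qquad \Omega_+=\{x<L_+(y)\},\quad \Omega_-=\{x>L_-(y)\},
$$
where $L_\pm$ are Lipschitz, $|L_\pm'|\le M$, and $w:=L_+-L_->0$. It is {\em flared} if $w(y)\ge|y|$ for large $|y|$. A flared channel models a sample of arbitrary finite length joined to two wide contacts.

Let $H=H_b+V$ in $\Omega$, with Dirichlet conditions. We assume throughout that $V:\re^2\to\re$ is measurable and
\begin{equation}\label{small}
\|V\|_\infty\le\sigma,
\end{equation}
where $\sigma>0$ is fixed and sufficiently small in terms of $b$, $I$ and $M$ only. Put $\cO=\{z\in{\mathbb C}:{\rm dist}(z,I)\le2\sigma\}$. For $z\in\cO$ let $R(z)$ be the resolvent of $H_b+V$ on the whole plane, and $G_z$ its kernel. With $U_\pm=\{\pm(x-L_\pm(y))>-1\}$, define the {\em tunnelling integral}
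\begin{equation}\label{tau}
\tau=\sup_{z\in\cO}\int_{U_+}\int_{U_-}e^{2\sigma|y-y'|}\,|G_z(r,r')|^2\,dr'\,dr .
\end{equation}

For real $E\in\cO$ let $\cN_\pm=\cN_\pm(E)$ be the space of $v\in e^{\sigma|y|}\cH^1(\Omega_\pm)$ which solve $(H_b+V-E)v=0$ in $\Omega_\pm$. These are the edge states of one wall. By Lemma \ref{l33}, $\dim\cN_\pm=n$, and $\pm J$ is a scalar product on $\cN_\pm$.

In a sufficiently wide flared channel, each $v\in\cN_+$ determines a unique solution which is asymptotic to $v$ plus an element of $\cN_-$ as $y\to-\infty$, and to an element $t(E)v\in\cN_+$ as $y\to+\infty$ (Subsection 4.3). The {\em transmission matrix} $t(E)$ is a contraction. The Landauer conductance is
$$
g(E)=\Tr t(E)^*t(E)\in[0,n].
$$

{\bf 2.3.} Our first result is the sum rule.

\begin{theorem}\label{t1}
There are $w_0$ and $C$, depending only on $b,I,M,\sigma$, such that for every flared channel with $w\ge w_0$ and every $V$ satisfying \eqref{small},
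\begin{equation}\label{sum}
\int_I\big(n-g(E)\big)\,dE\le-\int_I\ln\det\big(t(E)^*t(E)\big)\,dE\le C\tau .
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
Let $\Omega$ be any channel with $w(y)\to\infty$ as $|y|\to\infty$. Assume \eqref{small} and $\tau<\infty$. Then the absolutely continuous part of $H$ in $I$ is unitarily equivalent to multiplication by $E$ in $L^2(I;{\mathbb C}^{2n})$.
\end{theorem}

The proofs are given in Subsections 4.4 and 4.6.

\smallskip
\noindent{\em Remark}: By \eqref{ct} and \eqref{dist} below, $\tau<\infty$ as soon as $w(y)\ge C\ln|y|$ for large $|y|$, with $C=C(b,I,M)$. Here the potential may fill the whole channel.

\medskip
{\bf 2.4.} We now suppose that the middle of the channel is free of potential.

\begin{pr}\label{p1}
Let $L:\re\to[-d,\infty)$ be measurable. Assume \eqref{small}, $\pm L_\pm\ge L$, and $V=0$ for $|x|<L(y)$. Then for each $\beta\in(0,2b)$,
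$$
\tau\le C(b,I,\beta,d)\int_\re e^{-\beta L(y)^2}dy .
$$
\end{pr}

The proof is in Subsection 4.7. For $\gamma>0$ set $L_\gamma(y)=\big(\gamma b^{-1}\ln(2+|y|)\big)^{1/2}$.

\begin{theorem}\label{t3}
(i) Let $\gamma>1/2$ and $d\ge0$. The conclusion of Theorem \ref{t2} holds for every channel with $\pm L_\pm\ge L_\gamma-d$, and every $V$ which satisfies \eqref{small} and vanishes for $|x|<L_\gamma(y)-d$.

(ii) Let $0<\gamma<1/2$ and $\Omega=\{|x|<L_\gamma(y)\}$. There are smooth potentials $V$ with arbitrarily small $\|V\|_\infty$, tending to zero at infinity and vanishing for $|x|<L_\gamma(y)-2$, such that $\sigma_{\rm ac}(H)=\emptyset$.
\end{theorem}

The corresponding result for the strip ${\mathcal S}_L$ concerns a piece of length $2\ell$ with contacts, namely the flared channel $\{|x|<L+(|y|-\ell)_+\}$. Let ${\mathcal V}$ be the set of potentials which satisfy \eqref{small} and are supported in $\{L-1\le|x|\le L,\ |y|\le\ell\}$.

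\begin{theorem}\label{t4}
Let $\ell=e^{\beta L^2}$ with $\beta>0$. Then
$$
\lim_{L\to\infty}\ \inf_{V\in{\mathcal V}}\ \frac1{|I|}\int_Ig(E)\,dE=
\begin{cases}n&\text{if }\beta<2b,\\ 0&\text{if }\beta>2b.\end{cases}
$$
\end{theorem}

Theorem \ref{t3} (i) and the case $\beta<2b$ of Theorem \ref{t4} follow at once from Theorems \ref{t2} and \ref{t1}, by using Proposition \ref{p1} with an exponent close to $2b$. The other halves are proved in Subsection 5.4.

\smallskip
\noindent{\em Remark}: The roughness of the walls is not assumed small, but the potential is. We do not treat large potentials or the borderline values $\gamma=1/2$ and $\beta=2b$. Theorem \ref{t2} does not exclude embedded singular spectrum.

\section{Mourre estimates for one edge}

Write $P=P(z)=H_b+V-z:\cH^1\to\cH^{-1}$, with $z=E+i\eta\in\cO$. We use two standard facts. The first is the Combes--Thomas estimate: for some $\mu=\mu(b,I)>0$,
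\begin{equation}\label{ct}
\begin{gathered}
\|e^{\phi}R(z)e^{-\phi}\|_{\cH^{-1}\to\cH^1}\le C\quad\text{if }|\nabla\phi|\le\mu,\\
|G_z(r,r')|\le Ce^{-\mu|r-r'|}\quad\text{if }|r-r'|\ge1 .
\end{gathered}
\end{equation}
We put $\nu=\mu/(2+2M)$ and assume $\sigma<\nu$. The second is Caccioppoli's inequality: if $\chi$ is real and Lipschitz, and $u$ solves $Pu=0$ where $\chi\ne0$, then
\begin{equation}\label{cac}
\|\chi u\|_{\cH^1}\le C\|(|\chi|+|\nabla\chi|)u\| .
\end{equation}
The map $r\mapsto-r$ exchanges the two kinds of wall and reverses $\Pi_y$. Hence we give the proofs of this section for $\Omega_+$ only. The first lemma follows \cite{FGW}.

\begin{lemma}\label{l31}
Let $E$ range over a compact subset of $(\Lambda_n,\Lambda_{n+1})$. For $u$ in the domain of the Dirichlet operator $H_b$ in $\Omega_\pm$,
\begin{equation}\label{mourre}
\pm\langle u,\Pi_yu\rangle\ge c\|u\|_{\cH^1}^2-C\|(H_b-E)u\|_{L^2(\Omega_\pm)}^2 .
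\end{equation}
The constants $c,C>0$ depend on the wall only through $M$.
\end{lemma}

\begin{proof}
Let $f=(H_b-E)u$ in $\Omega_+$. Suppose first that $L_+$ is smooth with bounded derivatives. Since $[\Pi_y,\partial_x]=b$, integration by parts gives
\begin{equation}\label{rel}
2b\langle u,\Pi_yu\rangle=\int_{\partial\Omega_+}{\bf n}_x|\partial_{\bf n}u|^2+2\,{\rm Re}\,\langle f,\partial_xu\rangle ,
\end{equation}
where the outer normal satisfies ${\bf n}_x\ge(1+M^2)^{-1/2}$. On the plane, $(H_b-E)u$ equals $f$ minus the surface distribution with density $\partial_{\bf n}u$. The energy $E$ is not a Landau level, and $\int|v(L_+(y),y)|^2dy\le\|v\|\,\|\partial_xv\|$ for $v\in\cH^1$. Therefore
$$
\|u\|_{\cH^1}\le C\big(\|f\|+\|\partial_{\bf n}u\|_{L^2(\partial\Omega_+)}\big).
$$
Together with \eqref{rel}, this gives \eqref{mourre}.

In general, approximate $L_+$ uniformly from below by mollified functions with the same Lipschitz bound. Let $u_j$ solve $(H_b+1)u_j=(H_b+1)u$ in the smaller domain $\Omega_j$. Then $u_j$ is the orthogonal projection of $u$ onto $\cH^1(\Omega_j)$. So $u_j\to u$ in $\cH^1$ and $\one_{\Omega_j}(H_b-E)u_j\to f$ in $L^2$, and \eqref{mourre} passes to the limit.
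\end{proof}

\begin{lemma}\label{l32}
Let $|s|\le\sigma$, $\pm s\eta\ge0$ and $(s,\eta)\ne(0,0)$. For each $f\in e^{sy}\cH^{-1}$ there is a unique $u=R_\pm^s(z)f\in e^{sy}\cH^1(\Omega_\pm)$ with $Pu=f$ in $\Omega_\pm$. Between these spaces,
\begin{equation}\label{res}
\|R^s_\pm(z)\|\le C(|s|+|\eta|)^{-1}.
\end{equation}
If $\eta\ne0$, then $R_\pm^s(z)$ and $R_\pm^0(z)$ agree where both are defined.
\end{lemma}

\begin{proof}
The operator $P_s=e^{-sy}Pe^{sy}=P-s^2-2is\Pi_y$ is closed on the Dirichlet domain of $H_b$ in $\Omega_+$. If $f=P_su$, then $\|(H_b-E)u\|\le\|f\|+C\sigma\|u\|_{\cH^1}$. For small $\sigma$, \eqref{mourre} gives $\langle u,\Pi_yu\rangle\ge c\|u\|^2-C\|f\|^2$. We also have
$$
-{\rm Im}\,\langle u,f\rangle=\eta\|u\|^2+2s\langle u,\Pi_yu\rangle .
$$
Since $s\eta\ge0$, it follows that $(|\eta|+2c|s|)\|u\|^2\le\|u\|\|f\|+C|s|\|f\|^2$. Hence $\|u\|\le C(|s|+|\eta|)^{-1}\|f\|$. The adjoint $P_{-s}(\bar z)$ obeys the same bound, so $P_s$ is invertible. The resolvent identity extends the inverse to $\cH^{-1}$ and gives \eqref{res}.

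Let $\eta\neq0$, and let $f,f'$ have compact support. The function $\langle f',e^{sy}P_s^{-1}e^{-sy}f\rangle$ is analytic in $s$ near the admissible interval and does not depend on ${\rm Im}\,s$. So it is constant. The last assertion follows by density.
\end{proof}

We write $\uparrow$ for $s=\sigma$ and $\downarrow$ for $s=-\sigma$, and set
$$
\cX^{\pm1}=e^{\sigma|y|}\cH^{\pm1},\qquad \cY^{\pm1}=e^{-\sigma|y|}\cH^{\pm1}.
$$
By Lemma \ref{l32}, the following limits exist in the norm of operators $\cY^{-1}\to\cX^1$, uniformly in $E$:
\begin{equation}\label{lap}
\begin{aligned}
R_+^0(E+i0)&=R_+^\uparrow(E),& R_+^0(E-i0)&=R_+^\downarrow(E),\\
R_-^0(E+i0)&=R_-^\downarrow(E),& R_-^0(E-i0)&=R_-^\uparrow(E).
\end{aligned}
\end{equation}
At real energy, $R_\pm^\uparrow-R_\pm^\downarrow$ maps $\cY^{-1}$ into $\cN_\pm$. The bounded operator
\begin{equation}\label{right}
\tilde R_\pm=R_\pm^\uparrow\theta+R_\pm^\downarrow(1-\theta):\cX^{-1}\to\cX^1
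\end{equation}
is a right inverse for the Dirichlet problem in $\Omega_\pm$.

\begin{lemma}\label{l33}
We have $\dim\cN_\pm=n$, and $\pm J$ is positive definite on $\cN_\pm$. For $v\in\cN_\pm$, the $\cH^1$ norm of $e^{\nu|x-L_\pm(y)|}v$ on $\{y_0<y<y_0+1\}$ is bounded uniformly in $y_0$.
\end{lemma}

\begin{proof}
By \eqref{lap}, $Q=(R_+^\uparrow-R_+^\downarrow)/2i$ is a non-negative form on $\cY^{-1}$. Let $v\in\cN_+$ and $f=[H_b,\theta]v$. By uniqueness, $\theta v=R_+^\uparrow f$ and $(\theta-1)v=R_+^\downarrow f$. Thus $v=2iQf$, and
$$
J(v,v)=i\langle v,f\rangle=2\langle f,Qf\rangle .
$$
If $f'$ is supported in any horizontal slab of height $3$, the Schwarz inequality and \eqref{res} give
$$
|\langle f',v\rangle|^2\le2\langle f',Qf'\rangle J(v,v)\le C\|f'\|^2_{\cH^{-1}}J(v,v).
$$
So $J$ is positive definite, and $v$ is uniformly bounded in $\cH^1$ on slabs. The distribution $Pv$ vanishes in $\Omega_+$, so multiplication by $e^{\nu(L_+-x)_+}$ leaves it unchanged. The decay follows from $v=RPv$ and \eqref{ct}, with $\phi=\nu(L_+-x)_+-\sigma|y-y_0|$.

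By \eqref{right}, $\cN_+$ is the kernel of a surjective bounded operator between Hilbert spaces. Its dimension is therefore constant along norm-continuous families of such operators. First deform $V$ linearly to zero. Then replace $L_+$ by $\alpha L_+$, $0\le\alpha\le1$. This second family becomes norm-continuous after the substitution
$$
u(x,y)=e^{ib\alpha\int_0^yL_+}\,\tilde u(x-\alpha L_+(y),y),
$$
which turns the domain into $\{x<0\}$ and $\Pi_y$ into $\Pi_y-\alpha L_+'\Pi_x$.

We are left with the free half-plane. Its fibres are $-d^2/dx^2+(bx-\kappa)^2$ on $(-\infty,0)$. Their eigenvalues $e_j(\kappa)$ are simple and analytic, satisfy $e_j'>0$, and increase from $\Lambda_j$ to $\infty$ \cite{dBP}. Exactly $n$ of them take the value $E$. The corresponding $n$ plane waves belong to $\cN_+$. They also span the range of $Q$, which contains $\cN_+$.
\end{proof}

\section{Analysis of the Tunnelling Determinant}

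{\bf 4.1.} We begin with the operators which couple the walls. In Subsections 4.1--4.5 we assume $w\ge w_0\ge M+3$, where $w_0$ is large. Put
$$
\chi_\pm=\min\{1,(1\pm(x-L_\pm(y)))_+\},\qquad W=\chi_+R\chi_-,\qquad W'=\chi_-R\chi_+ .
$$

\begin{lemma}\label{l41}
Let $\phi=\phi(y)$ and $|\phi'|\le\sigma$. As an operator $e^\phi\cH^{-1}\to e^\phi\cH^1$,
\begin{equation}\label{W}
\|W\|\le Ce^{-\nu w_0},\qquad \|W\|_{S_2}^2\le C\tau .
\end{equation}
If the channel is flared, then $\tau<\infty$, and $W:\cX^{-1}\to\cY^1$ is Hilbert--Schmidt and continuous in $z\in\cO$. The same holds for $W'$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{ct} with the weight $\nu(x-L_+(y))-\phi$. The sets $U_\pm$ are disjoint, so we may apply \eqref{cac} to $R$ and then to its adjoint. This bounds the Hilbert--Schmidt norms in the lemma by the corresponding weighted $L^2$ norms of $G_z$ on $U_+\times U_-$, and proves the second bound. On $U_+\times U_-$ we have $|r-r'|\ge1$ and
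\begin{equation}\label{dist}
(1+M)|r-r'|\ge(x-L_+(y))+(L_-(y')-x')+\tfrac12(w(y)+w(y')).
\end{equation}
Since $\sigma<\nu$, in a flared channel $e^{\sigma(|y|+|y'|)}|G_z|$ has a square integrable majorant independent of $z$. Finally, $W'(z)=W(\bar z)^*$.
\end{proof}

Define $T_\pm^s=P-PR_\pm^sP$. Its range consists of distributions vanishing in $\Omega_\pm$, and it annihilates functions vanishing outside $\Omega_\pm$. Hence $T^s_\pm=\chi_\pm T^s_\pm\chi_\pm$. Moreover,
\begin{equation}\label{T}
RT_\pm^su=u\ \text{ outside }\Omega_\pm,\qquad T_\pm^sRg=g\ \text{ if }g=0\text{ in }\Omega_\pm .
\end{equation}
At real energy, $T_\pm^\uparrow-T_\pm^\downarrow$ maps $\cY^1$ into $P\cN_\pm$.

\medskip
{\bf 4.2.} In Subsections 4.2--4.5 the channel is flared. For $\eta>0$ define, on $\cH^{-1}$,
$$
K(z)=T_+^0WT_-^0W',\qquad D(z)=\det(1-K(z)).
$$

\begin{lemma}\label{l42}
The function $D$ is analytic, has no zeros, and $\big|\ln|D(z)|\big|\le C\tau\eta^{-3}$.
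\end{lemma}

\begin{proof}
By \eqref{res} and \eqref{W}, $\|K\|_{S_1}\le C\tau\eta^{-2}$. This gives the upper bound on $\ln|D|$.

The range of $K$ lies in the closed subspace of distributions vanishing in $\Omega_+$. For $g_+$ in this subspace put
$$
h=(1-K)g_+,\qquad g_-=-T_-^0Rg_+,\qquad u=R(g_++g_-).
$$
Then $h=g_++T_+^0Rg_-$. By \eqref{T}, $u=Rh$ outside $\Omega_+$ and $u=0$ outside $\Omega_-$. Thus $u-\chi_+Rh\in\cH^1(\Omega)$, while $Pu=0$ in $\Omega$. Since $H$ is self-adjoint, $\|u\|_{\cH^1}\le C\eta^{-1}\|h\|_{\cH^{-1}}$. As $g_+=\chi_+Pu$ and $K$ is compact, $1-K$ has an inverse of norm at most $C\eta^{-1}$ on the subspace. The lower bound now follows from $D^{-1}=\det(1+(1-K)^{-1}K)$.
\end{proof}

By Lemma \ref{l41}, $K(z)$ extends to a trace-class operator $\cX^{-1}\to\cH^{-1}$. The identity $\det(1-AB)=\det(1-BA)$ shows that $D$ may be computed on $\cX^{-1}$. On that space, by \eqref{lap}, $K$ is continuous in trace norm up to the real axis. We shall compare its boundary value with a second operator:
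$$
K(E+i0)=T_+^\uparrow WT_-^\downarrow W',\qquad K_\downarrow(E)=T_+^\downarrow WT_-^\downarrow W' .
$$
All four factors of $K_\downarrow$ are bounded in the same weight $e^{-\sigma y}$. By \eqref{res} and \eqref{W}, for large $w_0$ we have $\|K_\downarrow\|\le1/2$ and $\|K_\downarrow\|_{S_1}\le C\tau$ on $e^{-\sigma y}\cH^{-1}$. Hence $D_\downarrow=\det(1-K_\downarrow)$ satisfies
\begin{equation}\label{Dd}
\big|\ln|D_\downarrow(E)|\big|\le C\tau .
\end{equation}
This determinant too may be computed on $\cX^{-1}$. In particular, $1-K_\downarrow$ is invertible there.

\medskip
{\bf 4.3.} We now construct the scattering states at a real energy $E\in\cO$. We say that $u$ has {\em data} $(v_+,v_-)$ at $+\infty$ and $(\tilde v_+,\tilde v_-)$ at $-\infty$, both in $\cN_+\oplus\cN_-$, if
$$
u-v_+-v_-\in e^{-\sigma y}\cH^1,\qquad u-\tilde v_+-\tilde v_-\in e^{\sigma y}\cH^1 .
$$
Lemma \ref{l33} gives $J_{y_0}(v_+,v_-)=O(e^{-\nu w(y_0)})$. Therefore, for two such functions,
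\begin{equation}\label{flux}
\lim_{y_0\to+\infty}J_{y_0}(u,u')=\langle v_+,v_+'\rangle_{\cN_+}-\langle v_-,v_-'\rangle_{\cN_-},
\end{equation}
and similarly at $-\infty$. In particular, the data are unique. Put $u_{\rm in}=(\tilde v_+,v_-)$ and $u_{\rm out}=(v_+,\tilde v_-)$. If $Pu=f$ and $Pu'=f'$ in $\Omega$, with $f,f'$ of compact support, Green's formula gives
\begin{equation}\label{green}
\langle u_{\rm out},u'_{\rm out}\rangle-\langle u_{\rm in},u'_{\rm in}\rangle=i\big(\langle u,f'\rangle-\langle f,u'\rangle\big).
\end{equation}

\begin{lemma}\label{l43}
For any $(v_+,v_-)$ there is a unique solution of $Pu=0$ in $\Omega$ with these data at $+\infty$. It also has data at $-\infty$. Write $\tilde v_+={\sf a}v_++{\sf a}'v_-$. Then ${\sf a}^*{\sf a}\ge1$, and
\begin{equation}\label{jost}
\det{\sf a}(E)=D(E+i0)/D_\downarrow(E).
\end{equation}
\end{lemma}

\begin{proof}
Since $1-K_\downarrow$ is invertible, the system
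\begin{equation}\label{sys}
g_+=Pv_+-T_+^\downarrow Wg_-,\qquad g_-=Pv_--T_-^\downarrow W'g_+
\end{equation}
has a unique solution in $\cX^{-1}\oplus\cX^{-1}$, and $g_\pm$ vanishes in $\Omega_\pm$. By \eqref{T}, $u=R(g_++g_-)$ vanishes outside $\Omega$. It solves the equation in $\Omega$ and has the required data. If $u$ is a solution with zero data at $+\infty$, put $g_\pm=\chi_\pm Pu$. Then $u=R(g_++g_-)$, and the identities $T_\pm^\downarrow u=0$ form the homogeneous system \eqref{sys}. So $u=0$.

Because $T_\pm^\uparrow-T_\pm^\downarrow$ maps into $P\cN_\pm$, the equations \eqref{sys} remain true if we replace $\downarrow$ by $\uparrow$ and $v_\pm$ by suitable $\tilde v_\pm\in\cN_\pm$. These are the data at $-\infty$.

Let $v_-=0$. Then \eqref{green} gives $\|\tilde v_+\|^2=\|v_+\|^2+\|\tilde v_-\|^2$, so ${\sf a}^*{\sf a}\ge1$. Substituting $g_-=-T_-^\downarrow W'g_+$ into both versions of the first equation, we get
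$$
Pv_+=(1-K_\downarrow)g_+,\qquad P{\sf a}v_+=(1-K(E+i0))g_+ .
$$
The operator $(1-K(E+i0))(1-K_\downarrow)^{-1}$ differs from the identity by an operator with range in $P\cN_+$. Its determinant therefore equals that of its restriction to $P\cN_+$, which is $\det{\sf a}$.
\end{proof}

The transmission matrix of Subsection 2.2 is $t={\sf a}^{-1}$. By \eqref{jost}, $D(E+i0)\ne0$.

\medskip
{\bf 4.4.} We prove Theorem \ref{t1}. Let $[E',E'']$ be the closed $\sigma$-neighbourhood of $I$ in $\re$. Consider the rectangle of height $\sigma$ with this base. On it, $D$ is continuous and has no zeros. Let $\Phi$ be continuous on the rectangle, analytic inside, real at the midpoint of the top side, and such that ${\rm Re}\,\Phi=\ln|D|$. Lemma \ref{l42} and the gradient estimate for harmonic functions on discs of radius $\eta/2$ give $|\Phi'|\le C\tau\eta^{-4}$. Hence $|\Phi|\le C\tau\eta^{-3}$.

Put $\omega(z)=(z-E')^3(E''-z)^3$. Then $|\omega\Phi|\le C\tau$ on the top side and on the vertical sides. By Cauchy's theorem,
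$$
\int_{E'}^{E''}\omega(E)\ln|D(E+i0)|\,dE\le C\tau .
$$
By \eqref{Dd} and \eqref{jost}, the same bound holds with $\det{\sf a}$ in place of $D$. Since $\ln|\det{\sf a}|\ge0$ and $\omega\ge\sigma^6$ on $I$, the second inequality in \eqref{sum} follows. The first is the inequality $1-\lambda\le-\ln\lambda$ for the eigenvalues of $t^*t$. \hfill$\square$

\medskip
{\bf 4.5.} Next we relate ${\sf a}$ to the spectral density. By Lemma \ref{l43} there are solutions $u_1,\dots,u_{2n}$ whose incoming data form an orthonormal basis of $\cN_+\oplus\cN_-$. We choose the first $n$ of these data in $\cN_+$. By \eqref{flux},
\begin{equation}\label{gram}
g(E)=\sum_{j=1}^nJ(u_j,u_j),\qquad \big|\det\big(J(u_i,u_j)\big)_{i,j\le2n}\big|=|\det{\sf a}|^{-2}.
\end{equation}
The second identity holds because the map $(v_+,v_-)\mapsto u_{\rm in}$ is triangular with determinant $\det{\sf a}$.

\begin{lemma}\label{l44}
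The spectrum of $H$ in $I$ is purely absolutely continuous, and for $f\in L^2(\Omega)$ of compact support,
\begin{equation}\label{dens}
\frac d{dE}\langle f,{\mathbb P}_{(-\infty,E)}(H)f\rangle=\frac1{2\pi}\sum_{j=1}^{2n}|\langle u_j,f\rangle|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\eta>0$, \eqref{T} shows that $(H-z)^{-1}f=R(f+g_++g_-)$, where $g_\pm$ solve the system $g_\pm=-T_\pm^0R(f+g_\mp)$. To solve this system one inverts $1-K(z)$. Since $D(E+i0)\ne0$, the limit $u=(H-E-i0)^{-1}f$ exists in $\cX^1$, uniformly in $E$ near $I$. In the limit $g_+\in T_+^\uparrow\cY^1$ and $g_-\in T_-^\downarrow\cY^1$. Thus $u$ has data at both ends, and $u_{\rm in}=0$.

We apply \eqref{green} three times. It shows that the $(u_j)_{\rm out}$ form an orthonormal basis, that $\langle(u_j)_{\rm out},u_{\rm out}\rangle=i\langle u_j,f\rangle$, and that $\|u_{\rm out}\|^2=2\,{\rm Im}\,\langle f,u\rangle$. Stone's formula gives \eqref{dens}.
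\end{proof}

{\bf 4.6.} We prove Theorem \ref{t2}. All constants are now chosen for the Lipschitz bound $M+2$.

{\em Reduction to $w\ge w_0$.} Replace $L_+$ by $\max\{L_+,L_-+w_0\}$. This does not increase $\tau$, and it changes $\Omega$ only on a bounded set. Let $\varphi(y)$ be smooth, zero near that set, and one for large $|y|$. For bounded $B\subset\re^2$ and $\Delta\subset\re$, the operators $\one_B{\mathbb P}_\Delta(H)$ and $\one_B\Pi_y{\mathbb P}_\Delta(H)$ are Hilbert--Schmidt in either domain. Hence $[H_b,\varphi]$ is trace class between the spectral projections, and $(1-\varphi^2){\mathbb P}_\Delta(H)$ is compact. By the two-space Kato--Birman theorem \cite[Chapter 6]{Y}, with identification $\varphi$, the absolutely continuous parts are unitarily equivalent.

{\em The multiplicity is at most $2n$.} Since $w$ grows at most linearly, $\langle y\rangle^{-2}(H+i)^{-1}\in S_2$. By the eigenfunction expansion theorem \cite{PSW}, the multiplicity at spectrally almost every $E$ is at most the dimension of the space of solutions with $\langle y\rangle^{-2}u\in L^2$. By \eqref{cac} such solutions belong to $\cX^1$. For one of them put $g_\pm=\chi_\pm Pu$, so that $u=R(g_++g_-)$. With $\tilde T_\pm=P-P\tilde R_\pm P$, define
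$$
v_+=R(g_++\tilde T_+Wg_-),\qquad v_-=R(g_-+\tilde T_-W'g_+).
$$
Then $Pv_\pm=0$ in $\Omega_\pm$, and $v_\pm=u=0$ outside $\Omega_\pm$. So $v_\pm\in\cN_\pm$. By \eqref{W}, for large $w_0$ the map $(g_+,g_-)\mapsto(Pv_+,Pv_-)$ is within $1/2$ of the identity on $\cX^{-1}\oplus\cX^{-1}$. It is therefore injective, and the dimension is at most $2n$.

{\em The multiplicity is at least $2n$.} Let $H_N$ be the operator in the flared channel obtained by replacing $L_+$ with $L_++2(|y|-N)_+$, $N\ge2$. Its tunnelling integral is at most $\tau$. Let $\chi$ be the indicator of $\Omega\cap\{|y|<2\}$, and consider the $S_1$-valued measures
$$
m_N(\Delta)=\chi{\mathbb P}_\Delta(H_N)\chi,\qquad m(\Delta)=\chi{\mathbb P}_\Delta(H)\chi .
$$
By the Feynman--Kac--It\^o formula, the kernels of $e^{-H_N}$ converge pointwise to that of $e^{-H}$ and have a common Gaussian majorant. Thus $e^{-H_N}\to e^{-H}$ strongly in $L^2(\re^2)$, and $\chi e^{-H_N}\to\chi e^{-H}$ in $S_2$. It follows that $\Tr m_N(I)\le C$, and that
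\begin{equation}\label{weak}
\int F\,dm_N\to\int F\,dm\quad\text{in }S_1
\end{equation}
for continuous $F$ of compact support.

By \eqref{dens}, the non-zero eigenvalues of the density $m_N'(E)$ are those of the matrix $\Gamma=(2\pi)^{-1}(\langle\chi u_i,\chi u_j\rangle)$. By \eqref{cac}, $-C\Gamma\le(J(u_i,u_j))\le C\Gamma$. So \eqref{gram} gives $\det\Gamma\ge c|\det{\sf a}|^{-2}$. The smallest eigenvalue $\lambda_N(E)$ of $\Gamma$ therefore satisfies
$$
\ln\lambda_N\ge-C-2\ln|\det{\sf a}|-\Tr m_N' .
$$
Theorem \ref{t1} yields $\int_S\ln\lambda_N\ge-C$ for all $N$ and all measurable $S\subset I$. By Jensen's inequality,
\begin{equation}\label{low}
\inf_N\int_S\lambda_N(E)\,dE>0\qquad\text{if }|S|>0 .
\end{equation}

Suppose that the density $m'$ of the absolutely continuous part of $m$ has rank less than $2n$ on a subset of $I$ of positive measure. By Lusin's theorem, this subset contains a compact set $S$ with $|S|>0$ which carries no singular part of $m$, and on which $m'$ is continuous in $S_1$. Given $\varepsilon>0$, cut $S$ by finitely many points into compact pieces $S^{(i)}$ on which $m'$ varies by at most $\varepsilon$. Let $Q_i$ be the projection onto the kernel of $m'$ at one point of $S^{(i)}$. Its corank is less than $2n$, so $\lambda_N\le\Tr Q_im_N'$. Since the pieces are compact, \eqref{weak} gives
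$$
\limsup_{N\to\infty}\int_S\lambda_N\le\sum_i\Tr Q_im(S^{(i)})\le\varepsilon|S| .
$$
This contradicts \eqref{low}. Hence ${\rm rank}\,m'\ge2n$ almost everywhere on $I$. \hfill$\square$

\medskip
{\bf 4.7.} We prove Proposition \ref{p1}. Put $Z_\pm=\{\pm x>L(y)-1\}\supset U_\pm$, and write $V=V_++V_-$ with $V_\pm$ vanishing outside $Z_\pm$. For $s=\pm\sigma$ let $A=e^{-sy}(H_b-z)^{-1}e^{sy}$. For small $\sigma$ we have $\sigma\|A\|\le1/2$, and $e^{-sy}Re^{sy}=\sum_{j\ge0}A(-VA)^j$.

Split $\one_{Z_+}A(VA)^j\one_{Z_-}$ according to the position of the first factor $V_-$ from the left, if there is one. This gives $j+1$ terms, and each contains the factor $\one_{Z_+}A\one_{Z_-}$. Hence
$$
\|\one_{Z_+}e^{-sy}Re^{sy}\one_{Z_-}\|_{S_2}\le\sum_{j\ge0}(j+1)2^{-j}\,\|\one_{Z_+}A\one_{Z_-}\|_{S_2}.
$$
The kernel of $(H_b-z)^{-1}$ has modulus
$$
(4\pi)^{-1}e^{-b|r-r'|^2/4}\,\big|\Gamma(\alpha)\,{\rm U}(\alpha,1;b|r-r'|^2/2)\big|,\qquad \alpha=\tfrac12-\tfrac z{2b},
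$$
where $\Gamma$ is now the gamma function. Tricomi's function ${\rm U}$ is logarithmic at zero and polynomially bounded at infinity. Choose $\beta'\in(\beta/4,b/2)$. Then $|A(r,r')|^2\le k(r-r')e^{-\beta'|r-r'|^2}$ with $k\in L^1(\re^2)$, uniformly in $z\in\cO$.

On the part of $Z_+\times Z_-$ where $L(y)\le L(y')$, put $\xi=x-L(y)+1>0$. There $|r-r'|\ge\xi+2L(y)-2$, so $e^{-\beta'|r-r'|^2}\le Ce^{-\xi}e^{-\beta L(y)^2}$. Integrating in $r'$ and then in $\xi$ gives the required bound. The other part is symmetric. \hfill$\square$

\section{Destruction of the Edge States}

{\bf 5.1.} We collect some facts about the straight strip. Let $H_L$ be the Dirichlet operator $H_b$ on ${\mathcal S}_L$. Its fibres are $\hat H(k)=-d^2/dx^2+(bx-k)^2$ on $(-L,L)$, with eigenvalues $E_j(k)>\Lambda_j$ and real normalized eigenfunctions $\psi_j(x;k)$. Each $E_j$ is even, and increasing for $k>0$ \cite{GS}.

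After a shift by $L$, $\hat H(bL+\kappa)$ is the restriction to $(-2L,0)$ of the half-line operator in the proof of Lemma \ref{l33}. Its eigenvalues therefore converge to $e_j(\kappa)$ as $L\to\infty$, locally uniformly in $\kappa$. The eigenfunctions converge in form norm, so the derivatives $E_j'$ converge too, by the Feynman--Hellmann formula.

For $E\in(\Lambda_n,\Lambda_{n+1})$ define $\kappa_1>\dots>\kappa_n$ by $e_j(\kappa_j)=E$. Call $E$ {\em regular} if $\kappa_i+\kappa_j=\kappa_l+\kappa_m$ only when $\{i,j\}=\{l,m\}$. Almost every $E>b$ is regular, and the regular energies form an open set. Indeed, let $j$ be the largest index left after cancellation in a non-trivial relation. All its terms are analytic on $(\Lambda_j,\infty)$, and only $\kappa_j$ is unbounded as $E\downarrow\Lambda_j$. So the relation holds only on a discrete set.

Let $\one_\pm$ be the indicator of $\{L-1\le\pm x\le L\}$.

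\begin{lemma}\label{l51}
For $z$ in a bounded set and all real $k$,
$$
\|\one_-(\hat H(k)-z)^{-1}\one_+\|\le\big(1+\|(\hat H(k)-z)^{-1}\|\big)\exp\Big(CL-\int_{1-L}^{L-1}|bx-k|\,dx\Big).
$$
\end{lemma}

\begin{proof}
Take $C_0>0$ with $C_0^2\ge|z|+1$, and let $\phi'=-(|bx-k|-C_0)_+$. Let $B$ be $C_0^2$ times the indicator of $\{|bx-k|\le C_0\}$. Then $(bx-k)^2+B-\phi'^2\ge C_0^2$. So $A=(\hat H(k)+B-z)^{-1}$ satisfies $\|e^\phi Ae^{-\phi}\|\le1$. Now use
$$
(\hat H(k)-z)^{-1}=A+ABA+AB(\hat H(k)-z)^{-1}BA
$$
and the fact that $\phi$ is constant on the support of $B$.
\end{proof}

The integral in the lemma is at least $bL^2-CL$ for all $k$. It is at least $\frac54bL^2-CL$ for $|k|\ge bL/2$, and at least $2bL^2-CL$ for $|k|=bL+O(1)$.

\medskip
{\bf 5.2.} The next result opens a gap of almost the size $e^{-bL^2}$ by a potential located at the edges. One grating on each wall supplies half of the momentum needed for reflection.

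\begin{pr}\label{p51}
Let ${\mathcal I}$ be a compact set of regular energies, and $\delta>0$. For all large $L$ and each $E\in{\mathcal I}$ there is a smooth real potential $U$, periodic in $y$ and supported in $\{L-1\le|x|\le L\}$, such that $|U|+|\partial_xU|\le e^{-L}$ and
$$
{\rm dist}\big(E,\sigma(H_L+U)\big)\ge\rho:=e^{-(b+\delta)L^2}.
$$
\end{pr}

\begin{proof}
We may assume ${\mathcal I}\subset(\Lambda_n,\Lambda_{n+1})$. All constants below are uniform in $E\in{\mathcal I}$.

{\em Step 1: the potential.} Let $k_j^0>0$ solve $E_j(k)=E$ for $j\le n$. Then $k_j^0=bL+\kappa_j+o(1)$, and $c\le E_j'\le C$ within distance $1$ of $k_j^0$. By monotonicity,
\begin{equation}\label{sep}
|E_j(k)-E|\ge c\min\{1,||k|-k_j^0|\}\ \ (j\le n),\qquad E_j(k)-E\ge c\ \ (j>n).
\end{equation}
Put $\vartheta=e^{-L^{3/2}}$. Dirichlet's theorem on simultaneous approximation gives $p\in[\vartheta^n,1]$ with $1/p\in{\mathbb N}$, and $k_j\in p{\mathbb Z}$, such that
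$$
|k_j-k_j^0|\le\varepsilon:=\vartheta p .
$$
Fix a non-zero function $0\le\zeta\in C_0^\infty(0,d)$, where $d<1$ and $d^2\Lambda_{n+1}<\pi^2$. By Sturm's comparison theorem we may take $\psi_j(x;k_j)>0$ on $(L-d,L)$. Fix an integer $N>2\max_{\mathcal I}(\kappa_1-\kappa_n)+1$. Put $\phi_j^\pm=e^{\pm ik_jy}\psi_j(\pm x;k_j)$, and let $U=U^++U^-$, where
$$
U^\pm=\zeta(L\mp x)\Big(2\varepsilon\sum_{j=1}^n\cos\big((k_j\mp jN)y\big)+\sum_{i,j=1}^nX^\pm_{ij}\,\phi_i^\pm\overline{\phi_j^\pm}\Big).
$$
The Hermitian matrices $X^\pm$, with $\|X^\pm\|\le C_1\varepsilon$, will be chosen in Step 3. The potential has period $2\pi/p$, and $|U|+|\partial_xU|\le C\varepsilon$. We call the cosine terms {\em gratings}. Their frequencies are $\pm bL+O(1)$; the other terms have frequencies $O(1)$.

{\em Step 2: reduction to a matrix.} The Floquet fibres of $H_L+U$ are $h(q)+U$, $|q|\le p/2$, where $h(q)=\bigoplus_{k\in p{\mathbb Z}}\hat H(k+q)$. We use the normalized measure on a period. Let $|\lambda-E|\le\rho$. If $|q|\ge p/4$, then \eqref{sep} gives $\|(h(q)-\lambda)^{-1}\|\le C/p$. Since $\|U\|\le C\vartheta p$, the number $\lambda$ is not an eigenvalue of such a fibre.

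For $|q|\le p/4$, single out the $2n$ eigenfunctions $e^{\pm ik_jy}\psi_j(\pm x;k_j\pm q)$ of $h(q)$. Let ${\sf r}$ be the resolvent of $h(q)$ at $\lambda$ on their orthogonal complement. By \eqref{sep}, $\|{\sf r}\|\le C/p$. Its first derivatives in $q$ and $\lambda$ are $O(p^{-2})$, because $\partial_qh$ is uniformly $h^{1/2}$-bounded and these eigenfunctions have bounded $q$-derivatives. By the Schur complement formula, $\lambda$ is an eigenvalue of $h(q)+U$ if and only if the $2n\times2n$ matrix $F(q,\lambda)$ of
$$
h(q)-\lambda+\sum_{m\ge1}U(-{\sf r}U)^{m-1}
$$
in these eigenfunctions is singular. The matrix of the sum has first derivatives $O(\vartheta)$. With $\Sigma={\rm diag}(1_n,-1_n)$ we obtain
\begin{equation}\label{F}
F(q,\lambda)=F(0,E)+q\,\Sigma\,{\sf v}(q)+O(\vartheta|q|+\rho),
\end{equation}
where ${\sf v}(q)$ is diagonal and $c\le{\sf v}(q)\le C$.

{\em Step 3: removal of forward scattering.} Apply Lemma \ref{l51} on a circle of fixed small radius around $E_j(k_j)$. This bounds $\|\one_-\psi_j\|\,\|\one_+\psi_j\|$, and $\|\one_+\psi_j\|\ge c$. Hence
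\begin{equation}\label{tail}
\|\one_\mp\phi_j^\pm\|\le e^{-3bL^2/2}.
\end{equation}
The gratings do not contribute to $F$ at first order, because of their frequencies. So the two diagonal blocks of $F(0,E)$ are
\begin{equation}\label{diag}
{\rm diag}\big(E_j(k_j)-E\big)+{\mathcal G}X^\pm+O(\vartheta\varepsilon),
\end{equation}
and they depend continuously on $X^\pm$. Here ${\mathcal G}$ is the Gram operator of the $n^2$ functions $\phi_i^+\overline{\phi_j^+}$ with weight $\zeta(L-x)$.

We claim that ${\mathcal G}\ge c$. Since $E$ is regular, the frequencies $k_i-k_j$, $i\ne j$, are distinct and non-zero. It remains to check that the squares of the $n$ limiting half-line eigenfunctions are linearly independent on any interval. They are analytic, and their logarithms are $-(bx-\kappa_j)^2/b+O(\ln|x|)$ as $x\to-\infty$. The $\kappa_j$ are distinct, so the claim follows.

The first term of \eqref{diag} is $O(\varepsilon)$. For $C_1$ large and then $L$ large, Brouwer's fixed point theorem gives $X^\pm$ with $\|X^\pm\|\le C_1\varepsilon$ for which both blocks vanish. Thus
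$$
F(0,E)=\begin{pmatrix}0&B^*\\ B&0\end{pmatrix},\qquad B_{li}=\sum_{m\ge2}\langle\phi_l^-,U(-{\sf r}U)^{m-1}\phi_i^+\rangle .
$$
The term $m=1$ is absent because $U$ has no frequency near $2bL$.

{\em Step 4: backscattering.} At $(q,\lambda)=(0,E)$ we have
\begin{equation}\label{cross}
\|\one_-{\sf r}\one_+\|\le e^{-bL^2+CL}.
\end{equation}
For the summands with $|k|\le bL/2$, this follows from \eqref{sep} and Lemma \ref{l51}. Each other summand is the mean of $(\hat H(k)-z)^{-1}$ over a circle $|z-E|=c'p$, on which the resolvent is $O(1/p)$. For these $k$ the exponent $\frac54bL^2$ absorbs the factor $1/p\le\vartheta^{-n}$.

Insert $U=U^++U^-$ into $B_{li}$. By \eqref{tail}, the terms in which $U^-$ stands next to $\phi_i^+$, or $U^+$ next to $\phi_l^-$, sum to $O(e^{-3bL^2/2})$. Every other term contains the factor $U^-{\sf r}U^+$. By \eqref{cross}, those with $m\ge3$ sum to at most $\vartheta\varepsilon^2e^{-bL^2+CL}$ in modulus.

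The remaining term is $-\langle\phi_l^-,U^-{\sf r}U^+\phi_i^+\rangle$. Conservation of momentum requires a right grating $j$ and a left grating $j'$ with
$$
k_i+k_l-k_j-k_{j'}=(j'-j)N .
$$
The choice of $N$ forces $j=j'$, and regularity then forces $i=l=j$. This term is therefore a diagonal matrix, and its $j$-th entry involves only $(\hat H(jN)-E)^{-1}$.

Let $\varphi_\pm$ solve $-\varphi''+(bx-jN)^2\varphi=E\varphi$, with $\varphi_\pm(\pm L)=0$ and $\varphi_\pm'(\pm L)=\mp1$. Let ${\mathcal W}$ be their Wronskian. The $j$-th entry has modulus
$$
\frac{\varepsilon^2}{|{\mathcal W}|}\prod_\pm\int\zeta(L\mp x)\,\psi_j(\pm x;k_j)\,\varphi_\pm(x)\,dx .
$$
By convexity, $\varphi_\pm\ge L\mp x$ on the support of $\one_\pm$. So both integrals are at least $c$. The function $(b|x|+1)^2\varphi_\pm^2+\varphi_\pm'^2$ has logarithmic derivative at most $2b|x|+C$ in modulus. Evaluating ${\mathcal W}$ at $x=0$, we get $|{\mathcal W}|\le e^{bL^2+CL}$. Since $\vartheta e^{CL}\to0$ for every $C$, and $\varepsilon\ge\vartheta^{n+1}$, the diagonal term dominates the others. We conclude that
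\begin{equation}\label{B}
\|B^{-1}\|\le\varepsilon^{-2}e^{bL^2+CL}=o(\rho^{-1}).
\end{equation}

{\em Step 5: the gap.} Suppose that $F(q,\lambda)\xi=0$ with $\|\xi\|=1$. The matrix $F(0,E)$ anticommutes with $\Sigma$, so ${\rm Re}\,\langle\Sigma\xi,F(0,E)\xi\rangle=0$. Hence \eqref{F} gives $c|q|\le C(\vartheta|q|+\rho)$, that is, $|q|\le C\rho$. Using \eqref{F} again, we find $\|F(0,E)\xi\|\le C\rho$. This contradicts \eqref{B}.
\end{proof}

{\bf 5.3.} A long piece of this potential stops the flux.

\begin{lemma}\label{l52}
Let $L,E,U,\rho$ be as in Proposition \ref{p51}, and let $\Delta$ be an interval of length $|\Delta|\ge12$. Suppose that over $\Delta$ the walls are $\pm\tilde L(y)$, with $|\tilde L-L|+|\tilde L'|\le c_0\rho$ for a small constant $c_0$. Suppose also that $V=U$ over $\Delta$, except within distance $1$ of its ends. If $|\lambda-E|\le\rho/2$ and $u$ is a solution at energy $\lambda$ over $\Delta$, then
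$$
|J(u,u)|\le C\rho^{-2}e^{-c\rho|\Delta|}\int_{y\in\Delta}|u|^2\,dr .
$$
\end{lemma}

\begin{proof}
The inverse of $H_L+U-\lambda$ has norm at most $C/\rho$ from $\cH^{-1}$ to $\cH^1$. Extend $\tilde L$ by constants, and map $\{|x|<\tilde L(y)\}$ onto ${\mathcal S}_L$ by $x\mapsto xL/\tilde L(y)$. This changes $\Pi_x$, $\Pi_y$, $U$ and the Jacobian by $O(c_0\rho)$ as maps $\cH^1\to L^2$, uniformly in $L$. Conjugation by $e^{\phi(y)}$ with $|\phi'|\le c_0\rho$ is a perturbation of the same size. For small $c_0$, the conjugated operator in the curved strip thus has an inverse of norm at most $C/\rho$.

Take $\phi(y)=c_0\rho\,{\rm dist}(y,\re\setminus\Delta)$. Apply the bound to $\varphi u$, where $\varphi(y)$ is a cutoff which rises from $0$ to $1$ between the distances $1$ and $2$ from the ends of $\Delta$. Estimate $[H_b,\varphi]u$ by \eqref{cac}, and compute the flux at the middle of $\Delta$.
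\end{proof}

{\bf 5.4.} We complete the proofs of Theorems \ref{t3} and \ref{t4}.

{\em Proof of Theorem \ref{t3} (ii).} Choose $\delta>0$ with $\gamma':=\gamma(1+\delta/b)<1/2$. Let ${\mathcal I}$ be a compact set of regular energies, and let $Y=4^m$ be large. Divide $[Y,2Y]$ into $Y^{1/2}$ intervals of length $Y^{1/2}$. Assign to them energies in ${\mathcal I}$ which form a $CY^{-1/2}$-net of ${\mathcal I}$. Over each interval place the potential of Proposition \ref{p51} for its energy, smoothly cut off at the ends, with $L$ equal to the value of $L_\gamma$ at the midpoint. Do the same over $[-2Y,-Y]$.

On each interval, $\rho\ge cY^{-\gamma'}$ and $|L_\gamma-L|+|L_\gamma'|\le CY^{-1/2}$. For large $m$ and any $\lambda\in{\mathcal I}$, Lemma \ref{l52} therefore applies to at least one interval on each side, and $\rho|\Delta|\ge cY^{1/2-\gamma'}$. Consequently, for $m\ge m({\mathcal I})$, every solution at an energy $\lambda\in{\mathcal I}$ in either component of $\{Y<|y|<2Y\}$ satisfies
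\begin{equation}\label{block}
|J(u,u)|\le Y^{-3}\int_{Y<|y|<2Y}|u|^2\,dr .
\end{equation}
Perform this construction for all $m\ge m_0$, with sets ${\mathcal I}_m$ which exhaust the regular energies so slowly that $m\ge m({\mathcal I}_m)$. Put $V=0$ elsewhere. Then $V$ is smooth, has the required support and tends to zero. It is as small as we wish if $m_0$ is large. Since $H_b\ge b$, the spectrum of $H$ below $b$ is discrete.

We have $\langle y\rangle^{-1}(H+i)^{-1}\in S_2$. By the Birman--Entina theorem \cite{BE} (see also \cite[Chapter 6]{Y}), the limit $\langle y\rangle^{-1}(H-\lambda-i0)^{-1}\langle y\rangle^{-1}$ exists in norm for almost every $\lambda$. Let such a $\lambda$ be regular, let $f\in L^2(\Omega)$ have compact support, and put $u=(H-\lambda-i0)^{-1}f$. Then $\langle y\rangle^{-1}u\in L^2$, and for large $y_0$,
$$
2\,{\rm Im}\,\langle f,u\rangle=J_{y_0}(u,u)-J_{-y_0}(u,u).
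$$
Both fluxes are independent of large $y_0$, and they vanish by \eqref{block}. So the spectral measure of $f$ has zero density almost everywhere. Such $f$ are dense, hence $\sigma_{\rm ac}(H)=\emptyset$. \hfill$\square$

\medskip
{\em Proof of Theorem \ref{t4} for $\beta>2b$.} Choose $\delta>0$ with $b+\delta<\beta/2$, and a compact set ${\mathcal I}\subset I$ of regular energies. Divide $[0,\ell]$ into $\lfloor\ell^{1/2}\rfloor$ equal intervals. Place over them the potentials for a $C\ell^{-1/2}$-net of ${\mathcal I}$, as above. For large $L$ the resulting $V$ belongs to ${\mathcal V}$, and $\rho\ell^{1/2}=e^{(\beta/2-b-\delta)L^2}$.

Let $\chi$ be the indicator of $\Omega\cap\{0<y<\ell\}$. The heat kernel bound gives $\Tr\chi{\mathbb P}_I(H)\chi\le CL\ell$. By \eqref{gram}, Lemma \ref{l52} and \eqref{dens},
$$
\int_{\mathcal I}g(E)\,dE\le C\rho^{-2}e^{-c\rho\ell^{1/2}}\,\Tr\chi{\mathbb P}_I(H)\chi\to0,\qquad L\to\infty .
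$$
Since $g\le n$, and $I\setminus{\mathcal I}$ can be made arbitrarily small in measure, the result follows. \hfill$\square$

\end{document}
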